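# Continuously Varying Spreading Exponents in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreading from a seed is analyzed rigorously in two lattice models with infinitely many absorbing configurations. In the first, critically branching particles on the square lattice wake dormant particles of density $\phi$. For small $\phi$ the survival probability lies between two power laws, and the exponent $\delta$ is a continuous, strictly decreasing function of $\phi$, with slope bounded away from zero and infinity. The second model has the static behavior of the contact process. Here, in every dimension, an arbitrarily weak departure from the natural environment changes the spreading exponents: $\beta'/\beta\ge 1+\phi-\phi_{nat}$ above the natural density, and the reverse inequality holds below it.

## I. Introduction

Continuous transitions into an absorbing state generically share the static exponents of directed percolation (DP). When there are many absorbing configurations, the evolution from a single seed can also depend on the configuration that surrounds it. The basic quantities are the survival probability at the critical point, $P(t)\propto t^{-\delta}$, and the ultimate survival probability at a distance $\Delta$ above it, $P_\infty\propto\Delta^{\beta'}$. In DP, $\beta'$ equals the exponent $\beta$ of the stationary density $\overline\rho$.

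Simulations in one dimension suggested that $\delta$ and $\beta'$ vary continuously with the density $\phi$ of the environment [1]. Dickman [2] reported a much stronger variation in a two-dimensional surface reaction, together with a shift of the critical point. Later work questioned the interpretation. Simulations and field theory for related models indicate crossover to dynamical percolation, or decay faster than any power [3–5]. On the other hand, variable exponents were observed in two dimensions when two memory parameters are tuned against each other [6].

Exact results are few. For contact processes with a modified first-infection rate, parts of the phase diagram are known; in particular, local survival depends only on the reinfection rate [7,8]. A continuously variable $\delta$ has been derived in one dimension, for a random walk with a movable reflector [9]. To my knowledge, no two-dimensional model has been proved to have a spreading exponent that varies continuously with $\phi$. Nor has the environment been proved to change the exponents, however weak its effect, in a two-dimensional model with DP statics. I establish both statements here.

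The models are defined in Sec. II and the results are stated in Sec. III. Section IV contains the proofs, and Sec. V a summary.

## II. The Models

**Model A.** Each site of $\mathbb Z^2$ initially holds an independent Poisson number of dormant particles, with mean $\phi$. An active particle dies at rate 1 and creates an active particle at each neighboring site at rate $\lambda$. There is no exclusion. Dormant particles become active as soon as their site holds an active particle. Every arrangement of dormant particles is absorbing, and the seed is one active particle at the origin.

This is a branching version of the frog model [10]. For $\phi=0$ the critical point is $\lambda=1/4$, where $P(t)=1/(1+t)$.

**Model B.** Each site of $\mathbb Z^d$ is *fresh*, *used* or *active*. A site with $k$ active neighbors makes the following transitions.

| Transition | Rate |
|---|---|
| active → used | $1$ |
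| used → active | $\lambda k$ |
| fresh → active | $\alpha k$ |
| fresh → used | $\gamma k$ |

Here $\lambda>0$ and $\alpha+\gamma>0$. Initially the origin is active and all other sites are fresh. Without fresh sites this is the contact process, with critical point $\lambda_c$ and stationary density $\overline\rho$. The case $\gamma=0$ is the immunization model of Refs. [3,5,7,8]. The strength of the memory is measured by

$$a=\frac{\lambda+\gamma}{\alpha+\gamma}.$$

The environment is hostile for $a>1$ (that is, $\alpha<\lambda$) and friendly for $a<1$.

Model B includes a system with a natural density, similar to the first-attempt model of Ref. [6]. Let inactive sites be empty or blocked, and let each active site attack each neighbor at rate $\Lambda$. An empty site becomes active when attacked. A blocked site, when attacked, is redrawn: it is blocked with probability $\phi_{nat}$ and empty otherwise. Active sites become inactive at rate 1 and are redrawn in the same way. Initially, sites are blocked independently with probability $\phi$. Since each draw is tested at most once, this is Model B with $\lambda=\Lambda(1-\phi_{nat})$, $\alpha=\Lambda(1-\phi)$ and $\gamma=\Lambda\phi$. Thus

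$$a=1+\phi-\phi_{nat}.\tag{1}$$

## III. Exact Results

**Theorem 1.** *Consider Model A at $\lambda=1/4$. There are constants $c,C,\phi_0>0$, with $C\phi_0<1$, such that for $0\le\phi_1<\phi_2\le\phi_0$, as $t\to\infty$,*

$$t^{\,c(\phi_2-\phi_1)-o(1)}\le\frac{P_{\phi_2}(t)}{P_{\phi_1}(t)}\le t^{\,C(\phi_2-\phi_1)+o(1)}.\tag{2}$$

Define $\delta(\phi)$ as the upper limit of $-\ln P_\phi(t)/\ln t$. Then $\delta(0)=1$ and

$$c(\phi_2-\phi_1)\le\delta(\phi_1)-\delta(\phi_2)\le C(\phi_2-\phi_1).$$

The same holds for the lower limit; I do not prove that the two limits coincide. The variation with $\phi$ is therefore asymptotic, and cannot be a crossover between fixed exponents.

For $\phi\le\phi_0$ the process dies out at $\lambda=1/4$, which is thus its critical point. At large $\phi$ the critical point moves. Indeed, for any $\lambda>0$, the sites holding a dormant particle that would give birth on all four neighbors percolate when $\phi$ is large. Hence $\lambda_c(\phi)\to0$ as $\phi\to\infty$.

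There is a simple heuristic reason why two dimensions are special. A family of age $t$ has about $t$ members and has visited about $t$ sites. It therefore wakes a number of particles comparable to its own size on every scale, so that $\phi$ is marginal.

For Model B, let $Q(R)$ be the probability that activity ever reaches distance $R$. Let $Q_0(R)$ and $P_0(t)$ refer to the contact process with the same $\lambda$.

**Theorem 2.** *In Model B the following hold in every dimension.*

*(i) For $\lambda>\lambda_c$, there is a locally bounded function $K$ of the rates such that*

$$P_\infty\le K\,\overline\rho^{\,a}\quad(a\ge1),\qquad P_\infty\ge K^{-1}\overline\rho^{\,a}\quad(a\le1).$$

*(ii) Let $\gamma=0$ and $b=\ln(1+1/\alpha)/\ln(1+1/\lambda)$. For all $\lambda$ and $R$,*

$$Q(R)\le Q_0(R)^b\quad(a\ge1),\qquad Q(R)\ge Q_0(R)^b\quad(a\le1).$$

*(iii) Let $\lambda=\lambda_c$, and suppose $P_0(t)=t^{-\delta_0+o(1)}$ with $0<\delta_0<1$. If $a\ge1$, then $P(t)\le t^{-a\delta_0+o(1)}$. If $a\le1$ and $P(t)=t^{-\delta+o(1)}$, then*

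$$\frac{\delta}{1-\delta}\le a\,\frac{\delta_0}{1-\delta_0}.$$

Parts (i) and (ii) involve no scaling hypothesis. The critical contact process dies out [11], so $\overline\rho\to0$ as $\lambda\downarrow\lambda_c$. Evaluate $a$ at the bulk critical point. Every limit point of $\ln P_\infty/\ln\overline\rho$ is then at least $a$ in a hostile environment, and at most $a$ in a friendly one. With Eq. (1), this is the bound on $\beta'/\beta$ quoted in the abstract. For $\gamma=0$, parts (i) and (iii) give $\beta'\ge(\lambda_c/\alpha)\beta$ and $\delta\ge(\lambda_c/\alpha)\delta_0$ whenever $\alpha<\lambda_c$.

## IV. Scaling Theory

Sections A–E prove Theorem 1, and Secs. F and G prove Theorem 2. The symbols $c,C$ denote positive constants that may change from line to line. In Secs. A–E they are independent of $t$ and $\phi$, with $\phi$ small and $t$ large.

### A. A single family

Attach to each particle of the initial configuration its *family*: the branching process it will generate once active. The *root* of a family is its starting site, and its *range* is the connected set of sites it ever occupies. The dormant families form a Poisson process, independent of the seed family $T_0$.

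A *chain* of length $n$ is a sequence of distinct families $T_0,\dots,T_n$, each rooted in the range of its predecessor. A family is awakened exactly when it ends a chain.

At $\lambda=1/4$ a family has geometric offspring of mean 1 and variance 2, and nearest-neighbor steps of covariance $\frac12 I$. I use two results of Le Gall and Lin [12]. For such planar trees, with offspring variance $v$ and step covariance $\sigma^2I$:

- The probability of visiting $x$ is asymptotic to $4\sigma^2/(v|x|^2)$.
- Given total progeny $m$, the size of the range divided by $\sqrt m$ converges in law to a positive variable.

The total progeny exceeds $m$ with probability of order $m^{-1/2}$. For a family rooted at the origin we therefore have

$$\Pr[x\in\text{range}]\sim|x|^{-2},\qquad \Pr[\,|\text{range}|\ge n\,]\ge c/n.\tag{3}$$

Let $u_S(z)$ be the probability that a family rooted at $z$ visits the set $S$. Write $\bar u$ for the average over the four neighbors, and $\mathcal Du=\bar u-u$. Outside $S$, the offspring generating function gives $1-u_S=1/(1+\bar u_S)$, that is,

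$$\mathcal Du_S=u_S^2/(1-u_S).\tag{4}$$

If $S$ is a coordinate half-plane at distance $n$, the function $h=3/(n+1)^2$ satisfies $\mathcal Dh\le h^2$ for $n\ge1$. The maximum principle gives $u_S\le h$, and hence

$$\Pr[\text{the range extends farther than }r\text{ from the root}]\le C/r^2.\tag{5}$$

The key estimate says that a family which visits a distant site is unlikely to miss a site near it.

**Lemma 1.** *The probability $w(z)$ that a family rooted at $z$ visits $y$ but not $x$ satisfies*

$$w(z)\le\frac{C}{(1+|z-y|)^2}\,\min\left\{1,\left(\frac{1+|x-y|}{1+|z-y|}\right)^{1/2}\right\}.$$

*Proof.* We may assume $x\ne y$. Since $w=u_{\{x,y\}}-u_{\{x\}}$, Eq. (4) and convexity give $\mathcal Dw\ge2u_{\{x\}}w$ away from $x$ and $y$.

For $h(z)=|z-x|^{-5/2}$, Taylor expansion gives $\mathcal Dh=(\frac{25}{16}+o(1))|z-x|^{-2}h$. Because $25/16<2$, Eq. (3) provides an $r_0\ge4$ such that $\mathcal Dh\le2u_{\{x\}}h$ for $|z-x|>r_0$.

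Put $r=r_0|x-y|$. On the layer $r-1<|z-x|\le r$, Eq. (3) gives $w\le Cr^{-2}\le Cr^{1/2}h$. Both functions vanish at infinity, so the maximum principle gives $w\le Cr^{1/2}h$ for all $|z-x|>r$. Together with $w\le u_{\{y\}}$, this is the claim in that region. For $|z-x|\le r$, the bound $w\le u_{\{y\}}$ suffices. ∎

### B. Shortest chains

Call a family *long-lived* if its lifetime exceeds $t$; this has probability $1/(1+t)$. Let $E_t$ be the event that some chain ends in a long-lived family. Write $\pi(t)=\Pr[E_t]\ge1/(1+t)$, and on $E_t$ let $N$ be the length of a shortest such chain.

Let $x_i$ be the root of $T_i$. Call a chain *tight* if $T_0,\dots,T_{n-1}$ are not long-lived and $T_{i-1}$ does not visit $x_{i+1}$ for $1\le i<n$. A shortest chain realizing $E_t$ is tight.

**Lemma 2.** *There is a constant $C_1$ such that, for $0<\epsilon\le1/4$ and $t\ge1$, the mean number of tight chains of length $n$ is at most $t^\epsilon(C_1\phi/\epsilon)^n$. Requiring $T_n$ to be long-lived multiplies this bound by $1/(1+t)$.*

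*Proof.* The case $n=0$ is trivial. For $n\ge1$, the Mecke formula [13] expresses the mean as $\phi^n$ times a sum over $x_1,\dots,x_n$ of products of single-family probabilities.

Give step $i$ the class $k_i$ defined by $2^{k_i}\le1+|x_i-x_{i-1}|<2^{k_i+1}$. Class $k$ contains at most $C4^k$ vectors. By Lemma 1, a step $i<n$, summed over its class, contributes at most $C\,2^{-(k_i-k_{i+1})_+/2}$.

For the last step we use the fact that $T_{n-1}$ is not long-lived. The squared displacements of all births in a family up to age $t$ have mean sum $\int_0^t(1+s)\,ds\le2t^2$. Together with Eq. (3), this bounds the contribution of the last step by

$$C\min\{1,t^24^{-k_n}\}\le Ct^\epsilon2^{-\epsilon k_n}.$$

Set $k_0=0$ and $m_i=k_i-k_{i-1}$, so that $k_n=\sum_i m_i$. The product of all contributions is at most

$$C^nt^\epsilon\prod_{i=1}^n2^{-\epsilon m_i-(-m_i)_+/2}\le C^nt^\epsilon\prod_{i=1}^n2^{-\epsilon|m_i|}.$$

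Each sum over $m_i$ is at most $C/\epsilon$. Only the root of $T_n$ has been used, which gives the last assertion. ∎

Choose $\epsilon=4C_1\phi\le1/4$ and sum over $n$:

$$\pi(t)\le\mathbb E[2^N;E_t]\le\frac{2\,t^{4C_1\phi}}{1+t}.\tag{6}$$

Lemma 2 also relates $\pi$ to $P$. Clearly $\pi(t)\le P(t)$. Conversely, let $m=\lceil\log_2t\rceil$ and $\tau=t/m$. If $E_\tau$ fails, every family that ends a chain of length less than $m$ is dead by time $t$. Survival then requires a chain of length $m$ that is tight with $\tau$ in place of $t$. Hence

$$P(t)\le\pi(\tau)+\tau^{1/4}4^{-m}.$$

Now examine the awakened families one at a time, in breadth-first order. The first one whose lifetime exceeds $\tau$ also exceeds $t$ with conditional probability $(1+\tau)/(1+t)\ge1/m$. Thus $\pi(\tau)\le m\pi(t)$, and

$$\pi(t)\le P(t)\le C\,\pi(t)\ln t.\tag{7}$$

### C. A lower bound

The next argument is a comparison with a one-dimensional rumor process, in the spirit of Ref. [14]. List the sites in the range of the seed. Examine the dormant families at the first listed site, append any new sites they visit, and continue down the list.

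Let $H_k$ be the size of the largest range found after $k$ sites have been examined, including that of the seed. The list then has at least $H_k$ entries. Let $G_j$ be the event that $H_{2^i}\ge2^{i+1}$ for $i=0,\dots,j$. On $G_j$ the list contains at least $2^j$ further, unexamined sites. Define

$$\mu_j=\inf_{z\ge2^{j+1}}z\Pr[G_j,\ H_{2^j}\ge z].$$

Then $\mu_0\ge c$ by Eq. (3), and $\Pr[G_j]\ge\mu_j2^{-j-1}$.

For $z\ge2^{j+2}$, the next $2^j$ sites yield a range of size at least $z$ with a probability $p\ge c\phi2^j/z$, independently of the past. Therefore

$$\Pr[G_{j+1},\ H_{2^{j+1}}\ge z]\ge(1-p)\frac{\mu_j}{z}+p\,\frac{\mu_j}{2^{j+1}}\ge\frac{\mu_j}{z}\left(1+\frac{pz}{2^{j+2}}\right).$$

It follows that $\mu_{j+1}\ge(1+c\phi)\mu_j$.

Finally, take $2^j\le t<2^{j+1}$. On $G_j$, the next $2^j$ sites hold a long-lived family with probability at least $c\phi$. So for some $c_1>0$,

$$\pi(t)\ge c\,\phi\,t^{-1+c_1\phi}.\tag{8}$$

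### D. Pivotal families

On $E_t$, call a dormant family *pivotal* if deleting it destroys $E_t$. Let $\Pi$ be the number of pivotal families. Each lies on every chain realizing $E_t$, so $\Pi\le N$.

**Lemma 3.** *There is a constant $C_2$ such that, for $0<s<1$,*

$$\mathbb E[s^\Pi;E_t]\le C\,t^{-1+C_2\phi(s+\sqrt\phi)}.\tag{9}$$

*Proof.* **Covering the scales.** Let $r_i=10^i$ and $J=\lfloor\log_{100}t\rfloor$. Shell 1 is the disc $|x|\le r_1$, and shell $i\ge2$ is $r_{i-1}<|x|\le r_i$.

The *reach* of a family is the greatest distance from its root to its range; it is set to infinity if the family is long-lived. By Eq. (5), the reach exceeds $r$ with probability at most $C/r^2$ for $r\le r_J$.

Two kinds of *object* can cover an index $i\in\{1,\dots,J\}$:

- A family covers $i$ if it is rooted in $|x|\le r_i$ and has reach greater than $r_{i-1}$. A family rooted in shell $j$ thus covers a possibly empty interval of indices starting at $j$.
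- The event $X_i$ covers $i$ if it occurs. Here $X_i$ is the event that the ranges of dormant families of reach at most $r_{i-1}$ contain a path from $|x|\le3r_{i-1}$ to $|x|\ge6r_{i-1}$.

On $E_t$ every index $i$ is covered. To see this, follow a chain up to its first family that is long-lived or leaves $|x|\le r_i$. All these families are rooted in that disc. Either one of them covers $i$, or together they realize $X_i$.

The event $X_i$ depends only on families rooted in shell $i$ that cover no index. So the events $X_i$, the seed, and the Poisson process of covering families are all independent.

**The probability of $X_i$.** I bound $q_i=\Pr[X_i]$ by the method of Gouéré [15]. Put $r=r_{i-1}$, with $i<J$. Except with probability $C\phi$, all dormant families rooted within $80r$ of the origin have reach at most $r$. A path realizing $X_{i+1}$ then realizes two translates of $X_i$, centered within unit distance of the circles of radii $35r$ and $55r$. The centers can be taken from fixed sets of bounded cardinality.

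Each translate depends only on roots within $8r$ of its center, so the two are independent. Thus $q_{i+1}\le Cq_i^2+C\phi$. Since $q_1\le C\phi$, induction gives $q_i\le2C\phi$ for small $\phi$.

We now have three estimates:

- The seed covers at least $\ell\ge0$ indices with probability at most $C\,100^{-\ell}$.
- The mean number of other objects that start at a given index and cover at least $\ell\ge1$ indices is at most $C\phi\,100^{-\ell}$.
- Summing over $\ell$, the mean number of such objects covering a given index is at most $C\phi$.

**A smallest cover.** On $E_t$, choose a cover consisting of the seed and as few other objects as possible. Call them $I_1,\dots,I_k$, with starting indices $j_1<\dots<j_k$. Put $j_{k+1}=J+1$ and $e_n=j_{n+1}-1$. By minimality, the seed covers $[1,j_1-1]$, the object $I_n$ covers $[j_n,e_n]$, and no other member of the cover contains $e_n$. Each $I_n$ is of one of three types:

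1. $I_n$ is a family, and is the only object that covers $e_n$. It is then pivotal.
2. $I_n$ is a family, and an object $O_n$ outside the cover also covers $e_n$.
3. $I_n$ is an event $X_i$. Then $j_{n+1}=j_n+1$.

If $n'\ge n+2$, then $O_n\ne O_{n'}$. Otherwise this one object could replace $I_{n+1},\dots,I_{n'}$. Taking every second member of type 2 therefore supplies distinct extra objects, at least half as many as there are members of type 2.

Fix the starting indices and the types, with $k_1$ members of type 1 and $k_2$ of type 2. Then $s^\Pi\le s^{k_1}$. By independence and the Mecke formula, the contribution to $\mathbb E[s^\Pi;E_t]$ is at most

$$C\,100^{-J}(C\phi)^k\,s^{k_1}(C\phi)^{k_2/2}.$$

To sum these terms, group each member of type 1 or 2 with the run of type-3 members immediately before it. The starting indices within a group are consecutive. Groups beginning at a given index thus have total weight at most

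$$\sum_{\ell\ge0}(C\phi)^{\ell+1}\bigl(s+\sqrt{C\phi}\bigr)\le C'\phi(s+\sqrt\phi).$$

A final run of type-3 members must end at $J$, and contributes a factor of at most 2. The total is at most $C\,100^{-J}[1+C'\phi(s+\sqrt\phi)]^J$, which gives Eq. (9). ∎

### E. Proof of Theorem 1

First confine the dormant particles to a finite region. The upper bounds (6) and (9) still hold, as does $\pi\ge1/(1+t)$. Russo's formula for Poisson processes [13] reads

$$\phi\,\partial_\phi\ln\pi=\mathbb E[\Pi\mid E_t].$$

Apply Jensen's inequality to Eqs. (6) and (9), using $\Pi\le N$. This gives

$$\frac{\ln(t\pi/C)-C_2\phi(s+\sqrt\phi)\ln t}{\ln(1/s)}\;\le\;\phi\,\partial_\phi\ln\pi\;\le\;1+4C_1\phi\log_2t.$$

Divide by $\phi$ and integrate from $\phi_1>0$ to $\phi_2$. Then let the region increase to $\mathbb Z^2$. Since chains are finite, $\pi$ increases to its infinite-volume value, and bounded convergence applies to the integrals.

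Choose $s$, and then $\phi_0$, so that $C_2(s+\sqrt{\phi_0})\le c_1/2$. Inserting Eq. (8), we obtain

$$c(\phi_2-\phi_1)\ln t-O(1)\le\ln\frac{\pi_{\phi_2}(t)}{\pi_{\phi_1}(t)}\le C(\phi_2-\phi_1)\ln t+O(1).$$

The $O(1)$ terms depend on $\phi_1,\phi_2$ but not on $t$. For $\phi_1=0$ the same bounds follow directly from Eqs. (6) and (8). Equation (7) now yields Eq. (2), and we may decrease $\phi_0$ so that $C\phi_0<1$. ∎

### F. A weight for Model B

Let $A_t$ be the set of active sites, and $V_t\supset A_t$ the set of sites that are no longer fresh. Let $L$ be the generator of the contact process. In the usual coupling, $A_t$ is contained in the contact process if $a\ge1$, and contains it if $a\le1$.

Consider a function $f(A)=\Pr[A\cap B\ne\emptyset]$, where $B$ is a random set. By the graphical construction [16], the probability that the contact process started from $A$ survives, or reaches a given set, has this form. Such an $f$ is increasing and submodular:

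$$f(A\cup x)-f(A)\ge f(V\cup x)-f(V)\qquad(A\subset V).\tag{10}$$

This property has been used to study edge speeds in one dimension [17]. Here I combine it with a weight modeled on the Azéma–Yor martingales [18], with $f(V_t)$ in the role of a running maximum.

Put $y_t=f(V_t)$ and $W_0=1$. Whenever a site $x$ joins $V$, multiply $W$ by

$$g(u)=\frac{\alpha+\gamma+\lambda u}{\alpha+\gamma+\alpha u},\qquad u=\frac{f(V\cup x)-f(V)}{f(V)}.$$

**Lemma 4.** *The drift of $M_t=f(A_t)W_t$ is at most $W_t\,Lf(A_t)$ if $a\ge1$, and at least $W_t\,Lf(A_t)$ if $a\le1$. If $f$ is translation invariant, then*

$$K^{-1}(y_t/y_0)^{a-1}\le W_t\le K\,(y_t/y_0)^{a-1},\tag{11}$$

*where $K$ is a locally bounded function of the rates alone.*

*Proof.* The drift differs from $W\,Lf$ only through fresh sites. Let $x$ be fresh, with $k$ active neighbors, and put $D=f(A\cup x)-f(A)$. Its contribution to the difference is

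$$kW\bigl[(\alpha+\gamma)(g-1)f(A)-(\lambda-\alpha g)D\bigr]=kW\,\frac{(\alpha-\lambda)(\alpha+\gamma)}{\alpha+\gamma+\alpha u}\,\bigl[D-uf(A)\bigr].$$

By Eq. (10), $D\ge uf(V)\ge uf(A)$. The contribution therefore has the sign of $\alpha-\lambda$, or vanishes.

If $f$ is translation invariant, Eq. (10) shows that each jump $y\to y'$ has size at most $y_0$. Hence $u\le1$ and $u^2\le2y_0(1/y-1/y')$. Summing over jumps gives $\sum u^2\le2$. Since $\ln g(u)=(a-1)\ln(1+u)+O(u^2)$ on $[0,1]$, Eq. (11) follows. ∎

For $a\ge1$ and $Lf\le0$, the process $M$ is a nonnegative supermartingale. For $a\le1$ we have $W\le1$, so $M$ is bounded. Optional stopping is thus available in both cases.

For translation-invariant $f$, Eq. (11) and $f(A_t)\le y_t$ give

$$y_0^{a-1}M_t\ge K^{-1}f(A_t)^a\quad(a\ge1),\qquad y_0^{a-1}M_t\le Kf(A_t)^a\quad(a\le1).\tag{12}$$

### G. Proof of Theorem 2

**(i)** Let $f(A)$ be the ultimate survival probability of the contact process. Then $Lf=0$, and $y_0=\overline\rho$ by self-duality.

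If $a\le1$, Lemma 4 and Eq. (12) give $y_0^a\le y_0^{a-1}\mathbb EM_t\le KP(t)$. Now let $t\to\infty$.

If $a\ge1$, stop when $A_t$ first contains a cube of side $n$. This happens almost surely on survival, because from any active state such a cube is filled within unit time with probability bounded below. Optional stopping and Eq. (12) give $P_\infty f(\text{cube})^a\le Ky_0^a$. For $\lambda>\lambda_c$ we have $f(\text{cube})\to1$ as $n\to\infty$ [16], which proves the claim.

**(ii)** Let $f(A)$ be the probability that the contact process started from $A$ reaches $|x|\ge R$, so that $y_0=Q_0(R)$. Stop when $A_t$ reaches this set or becomes empty. This time is almost surely finite, and before it $Lf(A_t)=Lf(V_t)=0$.

Write $k_x$ for the number of neighbors of $x$ in $V$. The identity $Lf(V)=0$ and Eq. (10) give

$$\lambda\sum_{x\notin V}k_x\,[f(V\cup x)-f(V)]=\sum_{v\in V}[f(V)-f(V\setminus v)]\le f(V).$$

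Every jump therefore has $u\le1/\lambda$.

For $\gamma=0$ we have $(1+u)g(u)=1+au$. This agrees with $(1+u)^b$ at $u=0$ and at $u=1/\lambda$. If $a\ge1$, convexity gives $g(u)\ge(1+u)^{b-1}$ between these points. On reaching distance $R$ we have $f(A)=f(V)=1$, so $M\ge y_0^{1-b}$. Optional stopping yields $Q(R)\,y_0^{1-b}\le y_0$, as required. If $a\le1$, then $(1+u)^b$ is concave and $M$ is a submartingale, so the inequalities reverse.

**(iii)** Let $f(A)$ be the probability that the contact process is alive at an independent exponential time of mean $\tau$. Then

$$Lf=(f-\mathbf 1_{A\ne\emptyset})/\tau\le0,\qquad y_0=\tau^{-\delta_0+o(1)}.$$

Suppose $a\ge1$, and consider the supermartingale $Z_t=y_0^{a-1}M_t$. By the coupling and Eq. (12), the conditional probability of surviving a further time $\tau$ is at most $f(A_t)/(1-e^{-1})\le CZ_t^{1/a}$.

Suppose that the conditional probability of surviving a further time $j\tau$ is at most $C_jZ_t^{b_j}$, with $b_j\le1$. By Hölder's inequality, the corresponding probability for $(j+1)\tau$ is at most

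$$C_j\,\mathbb E\bigl[Z_{t+\tau}^{b_j}\mathbf 1_{A_{t+\tau}\ne\emptyset}\bigm|\mathcal F_t\bigr]\le C_jZ_t^{b_j}\bigl(CZ_t^{1/a}\bigr)^{1-b_j}.$$

By induction we may take $b_j=1-(1-1/a)^j$. Since $Z_0=y_0^a$, we get $P(j\tau)\le C_jy_0^{ab_j}$. Let $\tau\to\infty$ and then $j\to\infty$.

Suppose instead that $a\le1$. The coupling gives $\delta\le\delta_0<1$. Lemma 4, the bound $W\le1$ and Eq. (12) give

$$y_0\le Ky_0^{1-a}P(t)+\frac1\tau\int_0^tP(s)\,ds.$$

Take $t=\tau^\nu$ with $0<\nu<(1-\delta_0)/(1-\delta)$. The integral term is then $o(y_0)$, so $y_0^a\le2KP(t)$ for large $\tau$. Hence $\nu\delta\le a\delta_0$. Letting $\nu$ increase to its upper limit proves the claim. ∎

## V. Summary

A spreading exponent can vary continuously with the density of the surrounding absorbing configuration in two dimensions. In Model A this occurs on a whole interval of densities, with purely local rules and no tuning beyond bulk criticality. At high density the critical point shifts. In Model B, whose static behavior is that of the contact process, every hostile or friendly environment changes the spreading exponents, by at least an explicit amount.

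These results do not cover the second neighbor reaction of Ref. [2] itself. Model A has no exclusion and is not in the DP class. The bounds for Model B are one-sided, and are compatible with the crossover picture of Refs. [3–5]. Whether a two-dimensional model with DP statics can have finite, continuously varying spreading exponents remains open.
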